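\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hb}{\hbar}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FL}{\mathfrak{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Wig}{\mathbf{Wig}}
\newcommand{\Hus}{\mathbf{Hus}}
\DeclareMathOperator{\Tr}{Tr}

\title[Semi-classical limit of Hartree scattering states]{A short proof of the semi-classical limit of scattering states for the nonlinear Hartree equation}
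\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional nonlinear Hartree equation with interaction $\pm|x|^{-a}$, $1<a<\frac53$. Hadama and Hong proved that its small solutions disperse uniformly in the Planck constant, and that the Wigner transforms of their scattering states converge weakly to scattering states of the Vlasov equation. We give a short proof of both results under the same hypotheses (Theorems \ref{thm:bounds} and \ref{thm:limit}). The main step propagates fractional weights by a second difference of unitary operators (Proposition \ref{prop:weights}), and needs no fractional Leibniz rule. The global solution then comes from one contraction, and the semi-classical limit from one application of the Arzel\`a--Ascoli theorem on $[-\infty,\infty]$. As a by-product, the weak convergence is uniform on the whole time axis.
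\end{abstract}

\maketitle

\section{Introduction}

Large systems of quantum and classical particles are described, in the mean-field approximation, by the nonlinear Hartree equation and by the Vlasov equation. For short-range interactions, small solutions of either equation become free as $t\to\pm\infty$. Hadama and Hong \cite{HH} showed that this limit is compatible with the semi-classical limit $\hb\to0$. Our aim is to prove their result by a simpler argument.

\subsection{Nonlinear Hartree equation}
For $\hb\in(0,1]$, the quantum model is
\begin{equation}\label{eq:NLH}
i\hb\partial_t\gamma^\hb=\Big[-\frac{\hb^2}{2}\Delta+\Phi^\hb,\gamma^\hb\Big],\qquad \Phi^\hb=w*\rho^\hb_{\gamma^\hb}.
\end{equation}
The unknown $\gamma^\hb(t)$ is a self-adjoint trace-class operator on $L^2(\R^3)$. The density of $\gamma=\sum_n\lambda_n|e_n\rangle\langle e_n|$ is $\rho^\hb_\gamma:=(2\pi\hb)^3\sum_n\lambda_n|e_n|^2$, so that $\int F\rho_\gamma^\hb\,dx=(2\pi\hb)^3\Tr(F\gamma)$ for bounded $F$.

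The Cauchy theory for equations of this type goes back to \cite{BDF}, and small-data scattering for fixed $\hb$ is proved in \cite{PS}. Decay estimates that are uniform in $\hb$ were obtained by Lafleche \cite{Laf} from moments of $x+it\hb\nabla$, by Hadama and Hong \cite{HH} from weighted Schatten norms, and by Hadama \cite{Had} for smooth long-range interactions.

\subsection{Vlasov equation}
The classical model, for a distribution $f(t,q,p)\ge0$, is
\begin{equation}\label{eq:Vlasov}
\partial_tf+p\cdot\nabla_qf-\nabla\Phi\cdot\nabla_pf=0,\qquad \Phi=w*\rho_f,\qquad \rho_f=\int_{\R^3}f\,dp.
\end{equation}
Bardos and Degond \cite{BD} constructed small decaying solutions in the Coulomb case. For scattering in the short-range case, see Choi and Ha \cite{CH}.

\subsection{Semi-classical limit}
On bounded time intervals, \eqref{eq:Vlasov} was derived from \eqref{eq:NLH} by weak compactness in \cite{LP,MM}; see \cite{LS} for the case of positive density and \cite{LaS} for strong convergence. The weak convergence of scattering states near vacuum is the result of \cite{HH}. Strong convergence, uniformly in time, has since been proved by Smith \cite{Smith} near stable homogeneous states for regular interactions, and by Hadama and Hong \cite{HH2} for the interactions considered here. The convergence theorem of \cite{HH2} assumes five quantum derivatives of the data, and its proof uses the wave operator bound \cite[Lemma 3.5]{HH}. We work with the rough data of \cite{HH}, and we use no result from either paper.

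\subsection{Basic notations}
Implicit constants never depend on $\hb$, on $t$ or on the data. We write $\jb{x}=(1+|x|^2)^{1/2}$, $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $\ell'$ for the exponent conjugate to $\ell$.

\subsubsection{Scaled operator norms}
Let $\FS^\ell$ be the Schatten class, with the operator norm when $\ell=\infty$. We set
$$\|\gamma\|_{\FL^\ell_\hb}:=(2\pi\hb)^{\frac3\ell}\|\gamma\|_{\FS^\ell},\qquad
\|\gamma\|_{\FL_\hb^{\ell,\alpha}}:=\|\jb{\hb\nabla}^\alpha\gamma\jb{\hb\nabla}^\alpha\|_{\FL_\hb^\ell}+\|\jb{x}^\alpha\gamma\jb{x}^\alpha\|_{\FL^\ell_\hb}.$$
Here $\jb{A}^\alpha\gamma\jb{A}^\alpha$ denotes the bounded operator $B$, if there is one, such that $\gamma=\jb{A}^{-\alpha}B\jb{A}^{-\alpha}$. It is unique, and $B\ge0$ if $\gamma\ge0$.

\subsubsection{Linear propagators}
The free flows are $\CU^\hb(t):=e^{\frac{it\hb}{2}\Delta}$ and $(\CU(t)f)(q,p):=f(q-tp,p)$. For real $V\in C(\R;L^\infty)$ and $R\in C(\R;L^2)$, we understand the equation
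\begin{equation}\label{eq:LS}
i\hb\partial_tu=\Big(-\frac{\hb^2}{2}\Delta+V(t)\Big)u+R
\end{equation}
in its Duhamel form with respect to $\CU^\hb(t)$. For $R=0$, the Dyson series gives a unitary, strongly continuous solution operator $\CU_V^\hb(t)$ with $\CU_V^\hb(0)=1$ \cite[Section X.12]{RS}. By unitarity, solutions of \eqref{eq:LS} obey
\begin{equation}\label{eq:energy}
\|u(t)\|\le\|u(0)\|+\frac1\hb\Big|\int_0^t\|R(s)\|\,ds\Big|.
\end{equation}
The same holds in the $\FL^2_\hb$-norm when $u$ and $R$ take values in $\FL_\hb^2$.

\subsubsection{Vector fields}
Let $\J^\hb_t:=x+it\hb\nabla$. To treat both weights at once, we let $(A_t,\kappa_t)$ stand for either of the pairs
$$(-i\hb\nabla,\ \hb)\qquad\text{and}\qquad(\J_t^\hb,\ -t\hb).$$
The components of $A_t$ are commuting self-adjoint operators, $|\kappa_t|\le\hb\jb{t}$, and
\begin{equation}\label{eq:A}
A_t=\CU^\hb(t)A_0\,\CU^\hb(t)^*,\qquad A_t=M_t(-i\kappa_t\nabla)M_t^{-1}\quad\text{if }\kappa_t\ne0.
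\end{equation}
Here $M_t=1$ for the first pair and $M_t=e^{\frac{i|x|^2}{2t\hb}}$ for the second. In both cases $M_t$ is unitary and commutes with multiplication operators.

\section{Main results}

Throughout, $w(x)=\pm|x|^{-a}$ with $1<a<\frac53$. We fix $0<\epsilon<\frac{5-3a}{2}$ and put
$$r:=\frac{3}{2-a-\epsilon},\qquad\sigma:=\frac{1+a+2\epsilon}{2}.$$
Then $\frac3{r'}=1+a+\epsilon$, and
\begin{equation}\label{eq:exponents}
3<r<\infty,\qquad 1+a<\frac{3}{r'}<2\sigma,\qquad 1<\sigma<3-a<2.
\end{equation}

\subsection{Uniform dispersion estimates}
By a solution of \eqref{eq:NLH} on an interval $I\ni0$ we mean a self-adjoint $\gamma^\hb\in C(I;\FS^1)$, with density in $L^\infty_{\rm loc}(I;L^r)$, whose profile $\tilde\gamma^\hb(t):=\CU^\hb(t)^*\gamma^\hb(t)\,\CU^\hb(t)$ satisfies
\begin{equation}\label{eq:Duhamel}
\tilde\gamma^\hb(t)=\gamma_0^\hb+\frac1{i\hb}\int_0^t\CU^\hb(s)^*[\Phi^\hb,\gamma^\hb](s)\,\CU^\hb(s)\,ds.
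\end{equation}
The first two statements are \cite[Theorem 2.2 and Corollary 2.5]{HH}.

\begin{theorem}[Uniform global-in-time bounds]\label{thm:bounds}
Let $\eta_0>0$ be sufficiently small, depending only on $a$ and $\epsilon$. Suppose that
\begin{equation}\label{eq:data}
\gamma_0^\hb\ge0\quad\text{and}\quad\sup_{\hb\in(0,1]}\Big\{\|\gamma_0^\hb\|_{\FL^1_\hb}+\|\gamma_0^\hb\|_{\FL_\hb^{r,\sigma}}\Big\}\le\eta_0.
\end{equation}
Then \eqref{eq:NLH} has a unique global solution $\gamma^\hb\in C(\R;\FS^1)$ with initial data $\gamma_0^\hb$. For all $t\in\R$,
\begin{gather}
\|\rho^\hb_{\gamma^\hb}(t)\|_{L^1}+\jb{t}^{1+a+\epsilon}\|\rho^\hb_{\gamma^\hb}(t)\|_{L^r}+\jb{t}^{1+a}\|\nabla\Phi^\hb(t)\|_{L^\infty}\ls\eta_0,\label{eq:decay}\\
\|\jb{\J_t^\hb}^\sigma\gamma^\hb(t)\jb{\J_t^\hb}^\sigma\|_{\FL_\hb^r}+\|\jb{\hb\nabla}^\sigma\gamma^\hb(t)\jb{\hb\nabla}^\sigma\|_{\FL_\hb^r}\ls\eta_0,\label{eq:weighted}
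\end{gather}
and both operators in \eqref{eq:weighted} belong to $C(\R;\FL_\hb^r)$.
\end{theorem}

\begin{corollary}[Small-data scattering]\label{cor:scattering}
For the solution in Theorem \ref{thm:bounds}, there are $\gamma_\pm^\hb\in\FS^1$ such that
$$\|\tilde\gamma^\hb(t)-\gamma_\pm^\hb\|_{\FL^1_\hb}\ls\frac{\eta_0^2}{\hb\jb{t}^{a-1}}\qquad\text{for }\pm t\ge0.$$
\end{corollary}

\subsection{Semi-classical limit of scattering states}
We use the same notion of solution to the Vlasov equation as \cite{HH}.

\begin{definition}[Global scattering solution]\label{def:Vlasov}
A function $f\ge0$ is a global solution of \eqref{eq:Vlasov} with initial data $f_0$ if $g(t)=\CU(-t)f(t)$ belongs to $C(\R;H^{-1}(\R^6))$ and
\begin{equation}\label{eq:mild}
g(t)=f_0+\int_0^t(\nabla_p-s\nabla_q)\cdot\CU(-s)\big\{(\nabla w*\rho_f)f\big\}(s)\,ds.
\end{equation}
It scatters to $f_\pm$ if $g(t)\to f_\pm$ in $H^{-1}(\R^6)$ as $t\to\pm\infty$.
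\end{definition}

With $\CF_{y\to p}F:=\int_{\R^3} Fe^{-iy\cdot p}dy$, the Wigner transform of $\gamma\in\FS^2$ is
\begin{equation}\label{eq:Wigner}
\Wig^\hb[\gamma](q,p):=\hb^3\CF_{y\to p}\Big[\gamma\Big(q+\frac{\hb y}2,q-\frac{\hb y}2\Big)\Big].
\end{equation}
Let $B_{\eta_0}$ be the closed ball of radius $\eta_0$ in $L^2(\R^6)$, with the weak topology. It is a compact metric space for
$$\mathbf d^w(g_1,g_2):=\sum_{n\ge1}2^{-n}|\langle\psi_n|g_1-g_2\rangle|,$$
where $\{\psi_n\}$ is dense in the unit ball of $L^2(\R^6)$. We define, on $\overline\R:=[-\infty,\infty]$,
$$g^\hb(t):=\CU(-t)\Wig^\hb[\gamma^\hb(t)]\quad(t\in\R),\qquad g^\hb(\pm\infty):=\Wig^\hb[\gamma_\pm^\hb].$$
The next theorem contains \cite[Theorem 2.10]{HH}.

\begin{theorem}[Semi-classical limit of scattering states]\label{thm:limit}
In the setting of Theorem \ref{thm:bounds}, suppose that $\hb_j\to0$ and $\Wig^{\hb_j}[\gamma_0^{\hb_j}]\rightharpoonup f_0$ in $L^2(\R^6)$. Along a subsequence, the following hold.
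\begin{enumerate}
\item[$(i)$] (Compactness and bounds) There is a non-negative $g\in C(\overline\R;B_{\eta_0})$ such that
\begin{equation}\label{eq:uniform}
\lim_{j\to\infty}\sup_{t\in\overline\R}\mathbf d^w\big(g^{\hb_j}(t),g(t)\big)=0.
\end{equation}
For every $t\in\R$, the function $f(t):=\CU(t)g(t)$ satisfies
\begin{equation}\label{eq:fbounds}
\|f(t)\|_{L^1}+\|\jb{p}^{2\sigma}f(t)\|_{L^r}+\|\jb{q-tp}^{2\sigma}f(t)\|_{L^r}+\jb{t}^{1+a+\epsilon}\|\rho_{f(t)}\|_{L^r}\ls\eta_0.
\end{equation}
\item[$(ii)$] (Limit equation) $f$ is a global solution of \eqref{eq:Vlasov} with initial data $f_0$, and it scatters to $f_\pm:=g(\pm\infty)$.
\item[$(iii)$] (Scattering states) $\Wig^{\hb_j}[\gamma_\pm^{\hb_j}]\rightharpoonup f_\pm$ in $L^2(\R^6)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HH}, the convergence \eqref{eq:uniform} is stated on bounded intervals. Here it includes $t=\pm\infty$, so $(iii)$ is a special case of $(i)$.
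\end{remark}

\subsection{Ideas of the proof and relation to earlier work}
We keep the basic scheme of \cite{HH}: write the solution as $\CU^\hb_{\Phi^\hb}(t)\gamma_0^\hb\,\CU^\hb_{\Phi^\hb}(t)^*$, show that the propagator respects the weights, and turn weighted Schatten bounds into decay of the density. The argument becomes shorter in three places.

\emph{Weights.} A Lipschitz bound on the potential propagates weights of order one, but the theorem needs order $\sigma>1$. In \cite{HH}, this gap is closed by commutators with the vector fields, complex interpolation, the fractional Leibniz rule, and the Sobolev and Hardy--Littlewood--Sobolev inequalities. We commute the equation with the bounded operator $e^{iy\cdot A_t}+e^{-iy\cdot A_t}-2$ instead. The singularity of $w$ then enters through the scaling identity
\begin{equation}\label{eq:scaling}
\|w(\cdot+z)+w(\cdot-z)-2w\|_{L^1}=C_a|z|^{3-a},
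\end{equation}
and the commutator is controlled by the weight of order one. Measuring fractional regularity by differences is a standard device for Schr\"odinger equations; see \cite{CW}, and \cite{NO} for Besov spaces built on the Galilean vector field. The point here is that it yields exactly the factor $\hb$ that \eqref{eq:energy} requires.

\emph{Global existence.} One contraction on the whole time axis replaces the local theory in weighted spaces, the blow-up criterion and the bootstrap. We use Kato's device \cite{Kato} of contracting in a weak metric on a set defined by strong bounds, with $\sqrt{\gamma_0^\hb}$ as initial data (compare the half-densities of \cite{PS}). Only the strong bounds need to be uniform in $\hb$.

\emph{The limit.} We write the Wigner equation of \cite{LP,MM} in divergence form, with no remainder term. One estimate then gives compactness, classical scattering and the convergence of scattering states, which are proved separately in \cite{HH}. As in \cite{LP,HH}, the Husimi transform gives positivity and bounds for the limit. We estimate it by a weighted form of the Berezin--Lieb convexity argument \cite{Ber,Lieb}, so no quantization map is needed.

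Apart from textbook analysis, the only result we quote is the Kato--Seiler--Simon inequality \eqref{eq:KSS}.

\subsection{Organization of the paper}
Section \ref{sec:linear} contains the linear estimates, and Section \ref{sec:nonlinear} deduces Theorem \ref{thm:bounds} and Corollary \ref{cor:scattering}. Section \ref{sec:prelim} proves two time-independent lemmas on Wigner transforms. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}.

\section{Uniform decay estimates for linear flows}\label{sec:linear}

In this section the potential is generated by a given decaying density. We show that the linear flow produces a density with the same decay.

\subsection{Density and potential bounds}
The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} states that
\begin{equation}\label{eq:KSS}
\|F(x)G(-i\nabla)\|_{\FS^m}\le(2\pi)^{-\frac3m}\|F\|_{L^m(\R^3)}\|G\|_{L^m(\R^3)},\qquad2\le m<\infty.
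\end{equation}
Take $G(\xi)=\jb{\kappa_t\xi}^{-\alpha}$ and conjugate by $M_t$. If $\alpha m>3$ and $\kappa_t\neq0$, then \eqref{eq:A} gives
\begin{equation}\label{eq:KSSA}
\|F\jb{A_t}^{-\alpha}\|_{\FS^m}\ls|\kappa_t|^{-\frac3m}\|F\|_{L^m}.
\end{equation}
A first consequence is the following form of \cite[Proposition 3.1]{HH}.

\begin{lemma}[Density bound]\label{lem:density}
Let $1<\ell\le\infty$, $2\alpha>\frac3{\ell'}$ and $\kappa_t\ne0$. For $0\le\gamma\in\FS^1$,
$$\|\rho_\gamma^\hb\|_{L^\ell}\ls\Big(\frac{\hb}{|\kappa_t|}\Big)^{\frac3{\ell'}}\|\jb{A_t}^\alpha\gamma\jb{A_t}^\alpha\|_{\FL^\ell_\hb}.$$
\end{lemma}

\begin{proof}
Let $B=\jb{A_t}^\alpha\gamma\jb{A_t}^\alpha$, and let $F\ge0$ be bounded with compact support. By H\"older's inequality for operators and \eqref{eq:KSSA},
$$\int F^2\rho_\gamma^\hb\,dx=(2\pi\hb)^3\Tr(F\gamma F)\le(2\pi\hb)^3\|F\jb{A_t}^{-\alpha}\|_{\FS^{2\ell'}}^2\|B\|_{\FS^\ell}\ls\Big(\frac{\hb}{|\kappa_t|}\Big)^{\frac3{\ell'}}\|F^2\|_{L^{\ell'}}\|B\|_{\FL_\hb^\ell}.$$
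The lemma follows by duality.
\end{proof}

Let $\CY$ be the space of real $\zeta\in C(\R;L^1(\R^3))$ such that
$$\|\zeta\|_\CY:=\sup_{t\in\R}\Big\{\|\zeta(t)\|_{L^1}+\jb{t}^{\frac3{r'}}\|\zeta(t)\|_{L^r}\Big\}<\infty.$$
For $z\in\R^3$, we write $\delta_zV:=V(\cdot+z)-V$ and $\delta_z^2V:=\delta_zV+\delta_{-z}V$.

\begin{lemma}[Potential bounds]\label{lem:potential}
Let $\zeta\in\CY$ and $V=w*\zeta$. Then $V(t)\in C^1(\R^3)$, both $V$ and $\nabla V=\nabla w*\zeta$ belong to $C(\R;L^\infty)$, and
\begin{align}
\jb{t}^a\big\||w|*|\zeta(t)|\big\|_{L^\infty}+\jb{t}^{1+a}\|\nabla V(t)\|_{L^\infty}&\ls\|\zeta\|_\CY,\label{eq:V1}\\
\jb{t}^{1+a}\|\delta_z^2V(t)\|_{L^{3/(2-a)}}&\ls|z|^{3-a}\|\zeta\|_\CY.\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
Both $w$ and $\nabla w$ lie in $L^{r'}+L^3$, while $\zeta(t)\in L^r\cap L^{3/2}$. Hence $V(t)\in C^1$. For $c\in\{a,a+1\}$ we have $c<\frac3{r'}$, and splitting the kernel at $|x|=R$ gives
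\begin{equation}\label{eq:split}
\big\||x|^{-c}*|F|\big\|_{L^\infty}\ls R^{\frac3{r'}-c}\|F\|_{L^r}+R^{-c}\|F\|_{L^1}.
\end{equation}
With $F=\zeta(t)$ and $R=\jb{t}$, this is \eqref{eq:V1}. With $F=\zeta(t)-\zeta(t')$, letting $t'\to t$ and then $R\to0$, it gives continuity in time.

The function $\delta_z^2w$ is locally integrable and is $O(|x|^{-a-2})$ at infinity. Since $a>1$, it is integrable, and \eqref{eq:scaling} follows by rotation and scaling. H\"older's inequality gives $\|\zeta(t)\|_{L^{3/(2-a)}}\le\jb{t}^{-1-a}\|\zeta\|_\CY$. Thus \eqref{eq:V2} is Young's inequality for $\delta_z^2V=(\delta_z^2w)*\zeta$.
\end{proof}

\subsection{Propagation of weights}
The next proposition is the main step. It takes the place of \cite[Lemma 3.5]{HH}.

\begin{proposition}[Weighted bound for the propagator]\label{prop:weights}
Let $1\le\alpha<3-a$ and $V=w*\zeta$ with $\|\zeta\|_\CY\le1$. Then the operator
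$$K(t):=\jb{A_t}^\alpha\,\CU_V^\hb(t)\jb{A_0}^{-\alpha}$$
is bounded on $L^2(\R^3)$, uniformly in $t$, $\hb$ and $\zeta$, and it is strongly continuous in $t$.
\end{proposition}

\begin{proof}
Let $\varphi$ be in the domain of $\jb{A_0}^\alpha$, and put $u(t)=\CU_V^\hb(t)\varphi$. If $b$ is a bounded function on $\R^3$, then $b(A_t)\,\CU^\hb(t-s)=\CU^\hb(t-s)b(A_s)$ by \eqref{eq:A}. Hence $b(A_t)u$ solves \eqref{eq:LS} with $R=[b(A_t),V]u$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:b}
\|b(A_t)u(t)\|\le\|b(A_0)\varphi\|+\frac1\hb\int_\R\big\|[b(A_s),V(s)]u(s)\big\|\,ds.
\end{equation}
For $s\ne0$ and $y\in\R^3$, set $T_y=e^{iy\cdot A_s}$ and $z=\kappa_sy$. By \eqref{eq:A}, $T_y$ is the translation by $z$ conjugated by $M_s$. Therefore
\begin{equation}\label{eq:comm1}
[T_y,V]=(\delta_zV)T_y,\qquad\|\delta_zV(s)\|_{L^\infty}\ls|\kappa_s||y|\jb{s}^{-1-a}\le\hb|y|\jb{s}^{-a},
\end{equation}
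where we used \eqref{eq:V1}. Note that $\jb{s}^{-a}$ is integrable.

\smallskip
\noindent\textbf{(Step 1. First differences)}
Take $b(\xi)=e^{iy\cdot\xi}-1$, so that $|b(\xi)|\le|y|\jb\xi$. By \eqref{eq:b} and \eqref{eq:comm1},
$$\|(e^{iy\cdot A_t}-1)u(t)\|\ls|y|\,\|\jb{A_0}\varphi\|.$$
Divide by $|y|$ and let $y\to0$ along each coordinate axis. Fatou's lemma for the spectral measure of $A_t$ yields
\begin{equation}\label{eq:order1}
\|\jb{A_t}u(t)\|\ls\|\jb{A_0}\varphi\|.
\end{equation}

\smallskip
\noindent\textbf{(Step 2. Second differences)}
Now take $b_y(\xi)=e^{iy\cdot\xi}+e^{-iy\cdot\xi}-2$ with $|y|\le1$. By \eqref{eq:comm1},
$$[b_y(A_s),V]=(\delta_zV)(T_y-1)+(\delta_{-z}V)(T_{-y}-1)+\delta_z^2V.$$
Applied to $u(s)$, the first two terms have norm $\ls\hb|y|^2\jb{s}^{-a}\|\jb{A_s}u(s)\|$. For the third, we use \eqref{eq:KSSA} with $m=\frac3{2-a}>3$, and then \eqref{eq:V2}:
$$\|(\delta_z^2V)\jb{A_s}^{-1}\|_{\FS^\infty}\le\|(\delta_z^2V)\jb{A_s}^{-1}\|_{\FS^m}\ls|\kappa_s|^{a-2}|\kappa_sy|^{3-a}\jb{s}^{-1-a}\le\hb|y|^{3-a}\jb{s}^{-a}.$$
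Since $|y|^2\le|y|^{3-a}$, it follows from \eqref{eq:b} and \eqref{eq:order1} that
\begin{equation}\label{eq:order2}
\|b_y(A_t)u(t)\|\le\|b_y(A_0)\varphi\|+C|y|^{3-a}\|\jb{A_0}\varphi\|.
\end{equation}

\smallskip
\noindent\textbf{(Step 3. Integration in $y$)}
By rotation and scaling,
$$\int_{|y|\le1}\frac{|b_y(\xi)|^2}{|y|^{3+2\alpha}}\,dy=|\xi|^{2\alpha}\int_{|y|\le|\xi|}\frac{(2\cos y_1-2)^2}{|y|^{3+2\alpha}}\,dy.$$
The last integrand is integrable on $\R^3$ because $0<\alpha<2$. Hence, by the spectral theorem,
\begin{equation}\label{eq:equiv}
\|\jb{A_t}^\alpha\psi\|^2\sim\|\psi\|^2+\int_{|y|\le1}\|b_y(A_t)\psi\|^2\frac{dy}{|y|^{3+2\alpha}}
\end{equation}
for all $\psi\in L^2$, the two sides being finite together. As $\alpha<3-a$, the function $|y|^{2(3-a)-3-2\alpha}$ is integrable on $|y|\le1$. Inserting \eqref{eq:order2} in \eqref{eq:equiv}, we obtain $\|\jb{A_t}^\alpha u(t)\|\ls\|\jb{A_0}^\alpha\varphi\|$.

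Finally, $v(t)=\CU^\hb(t)^*u(t)$ is continuous in $L^2$, and $\|b_y(A_0)v(t)\|$ is bounded by the right side of \eqref{eq:order2}, which does not depend on $t$. By \eqref{eq:equiv} and dominated convergence, $\jb{A_0}^\alpha v(t)$ is continuous in $L^2$. So is $\jb{A_t}^\alpha u(t)=\CU^\hb(t)\jb{A_0}^\alpha v(t)$.
\end{proof}

\begin{corollary}[Dispersion for perturbed flows]\label{cor:linear}
Let $\alpha$ and $V$ be as in Proposition \ref{prop:weights}, and let $1<\ell\le\infty$ satisfy $\frac3{\ell'}<2\alpha$. Let $0\le\gamma_0\in\FS^1$ with $\|\gamma_0\|_{\FL_\hb^{\ell,\alpha}}<\infty$. Then $\gamma(t)=\CU_V^\hb(t)\gamma_0\,\CU^\hb_V(t)^*$ satisfies
\begin{equation}\label{eq:linear}
\|\jb{A_t}^\alpha\gamma(t)\jb{A_t}^\alpha\|_{\FL_\hb^\ell}+\jb{t}^{\frac3{\ell'}}\|\rho^\hb_{\gamma(t)}\|_{L^\ell}\ls\|\gamma_0\|_{\FL_\hb^{\ell,\alpha}}.
\end{equation}
If $\ell<\infty$, the operator on the left belongs to $C(\R;\FL^\ell_\hb)$.
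\end{corollary}

\begin{proof}
That operator equals $K(t)BK(t)^*$ with $B=\jb{A_0}^\alpha\gamma_0\jb{A_0}^\alpha$. This gives its bound, and its continuity follows by approximating $B$ with finite-rank operators. In Lemma \ref{lem:density}, the two choices of $A_t$ give the factors $1$ and $|t|^{-3/\ell'}$, and we take the smaller one.
\end{proof}

\section{Uniform bounds for the nonlinear Hartree equation}\label{sec:nonlinear}

We look for the solution in the form $\gamma^\hb=uu^*$ with $u(t)\in\FL_\hb^2$. For such an operator $u$, write
$$\rho[u](x):=\rho^\hb_{uu^*}(x)=(2\pi\hb)^3\int_{\R^3}|u(x,x')|^2dx'.$$
Then $\|Fu\|_{\FL_\hb^2}^2=\int|F|^2\rho[u]\,dx$ for bounded $F$. The triangle inequality in $L^2_{x'}$ gives
\begin{equation}\label{eq:rhodiff}
|\rho[u]-\rho[v]|\le\big(\rho[u]^{\frac12}+\rho[v]^{\frac12}\big)\rho[u-v]^{\frac12}.
\end{equation}
In particular, $u\mapsto\rho[u]$ is continuous from $\FL_\hb^2$ to $L^1$.

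\begin{lemma}[Difference estimate]\label{lem:difference}
If $u_1,u_2,u_3\in\FL^2_\hb$ and $|w|*\rho[u_k]\le\Lambda$ for $k=1,2,3$, then
$$\big\|\big(w*(\rho[u_1]-\rho[u_2])\big)u_3\big\|_{\FL_\hb^2}\le2\Lambda\|u_1-u_2\|_{\FL_\hb^2}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:rhodiff} and the Cauchy--Schwarz inequality, $|w*(\rho[u_1]-\rho[u_2])|^2\le4\Lambda\,|w|*\rho[u_1-u_2]$. Multiply by $\rho[u_3]$, integrate, and move the convolution onto $\rho[u_3]$.
\end{proof}

\subsection{Proof of the uniform bounds (Theorem \ref{thm:bounds})}
For a given real potential $V\in C(\R;L^\infty)$ in place of $\Phi^\hb$, equation \eqref{eq:Duhamel} is linear. It is solved by $\CU_V^\hb(t)\gamma_0^\hb\,\CU_V^\hb(t)^*$, and by Gronwall's inequality this is its only solution in $C_t\FS^1$. Thus $\gamma^\hb=uu^*$ solves \eqref{eq:NLH} whenever $u$ is a fixed point of
$$(\Gamma u)(t):=\CU^\hb_{w*\rho[u]}(t)\sqrt{\gamma_0^\hb}\qquad\text{in}\qquad\CX:=\big\{u\in C(\R;\FL_\hb^2):\|\rho[u]\|_\CY\le1\big\}.$$
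The set $\CX$ contains $0$. For every $\lambda>0$, it is complete, by Fatou's lemma, for the metric
$$d(u,v):=\sup_{t\in\R}e^{-\lambda|t|}\|u(t)-v(t)\|_{\FL^2_\hb}.$$

By \eqref{eq:exponents}, Corollary \ref{cor:linear} applies with $(\ell,\alpha)=(r,\sigma)$. Together with conservation of the trace, it gives
\begin{equation}\label{eq:selfmap}
\|\rho[\Gamma u]\|_\CY\le C_0\eta_0\qquad(u\in\CX),
\end{equation}
where $C_0=C_0(a,\epsilon)$. So $\Gamma$ maps $\CX$ to itself if $\eta_0\le1/C_0$. This is the only smallness condition.

For $u,v\in\CX$, the difference $\Gamma u-\Gamma v$ vanishes at $t=0$ and solves \eqref{eq:LS} with $V=w*\rho[u]$ and $R=(w*(\rho[u]-\rho[v]))\Gamma v$. By \eqref{eq:V1}, Lemma \ref{lem:difference} applies with some $\Lambda=\Lambda(a,\epsilon)$. Hence \eqref{eq:energy} yields
\begin{equation}\label{eq:contraction}
\|(\Gamma u-\Gamma v)(t)\|_{\FL_\hb^2}\le\frac{2\Lambda}{\hb}\Big|\int_0^t\|(u-v)(s)\|_{\FL_\hb^2}\,ds\Big|.
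\end{equation}
With $\lambda=4\Lambda/\hb$, we get $d(\Gamma u,\Gamma v)\le\frac12d(u,v)$, so $\Gamma$ has a fixed point. For the resulting solution, \eqref{eq:decay} follows from \eqref{eq:selfmap} and \eqref{eq:V1}. Corollary \ref{cor:linear} gives \eqref{eq:weighted} and the continuity statement.

For uniqueness, consider any solution on a compact interval containing $0$. Its potential $\Phi$ is continuous in $L^\infty$ by \eqref{eq:split}, so the solution equals $vv^*$ with $v=\CU_\Phi^\hb(t)\sqrt{\gamma_0^\hb}=\Gamma v$. By \eqref{eq:split} again, \eqref{eq:contraction} holds on this interval with some finite $\Lambda$. Gronwall's inequality shows that $v$ is the fixed point found above.\qed

\begin{remark}[Improved dispersion]
The solution satisfies \eqref{eq:linear} for every pair $(\ell,\alpha)$ allowed in Corollary \ref{cor:linear}. This contains \cite[Proposition 2.4]{HH}. For small $\epsilon$, take $(\ell,\alpha)=(\infty,\frac32+\epsilon)$ if $a<\frac32$, and $(\ell,\alpha)=(\frac3{2a-3+2\epsilon},3-a-\frac\epsilon2)$ if $a\ge\frac32$.
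\end{remark}

\subsection{Proof of small-data scattering (Corollary \ref{cor:scattering})}
By \eqref{eq:V1} and \eqref{eq:selfmap}, the integrand in \eqref{eq:Duhamel} has $\FL_\hb^1$-norm at most $2\|\Phi^\hb(s)\|_{L^\infty}\|\gamma_0^\hb\|_{\FL_\hb^1}\ls\eta_0^2\jb{s}^{-a}$. Since $a>1$, the integral converges as $t\to\pm\infty$ at the stated rate.\qed

\section{Preliminaries for semi-classical analysis}\label{sec:prelim}

\subsection{Identities for the Wigner transform}
Let $V\in C^1(\R^3)$ be real and bounded, with bounded gradient. We define the averaged gradient and the associated operator by
$$E^\hb[V](q,y):=\int_{-1/2}^{1/2}\nabla V(q+\theta\hb y)\,d\theta,\qquad\CE^\hb[V]:=\CF_{y\to p}\,E^\hb[V]\,\CF_{y\to p}^{-1}.$$
The three components of $\CE^\hb[V]$ are self-adjoint on $L^2(\R^6)$, with norm at most $\|\nabla V\|_{L^\infty}$. At $\hb=0$, this operator is multiplication by $\nabla V(q)$. The following identities are classical \cite{LP}.

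\begin{lemma}[Basic identities]\label{lem:Wigner}
For $\gamma\in\FS^2$, we have $\|\Wig^\hb[\gamma]\|_{L^2}=\|\gamma\|_{\FL_\hb^2}$ and
$$\Wig^\hb[\CU^\hb(t)\gamma\,\CU^\hb(t)^*]=\CU(t)\Wig^\hb[\gamma],\qquad\frac1{i\hb}\Wig^\hb\big[[V,\gamma]\big]=\nabla_p\cdot\CE^\hb[V]\Wig^\hb[\gamma].$$
\end{lemma}

\begin{proof}
The first identity is Plancherel's theorem. Next, let $\hat\gamma(\xi,\xi')=\iint\gamma(x,x')e^{-ix\cdot\xi+ix'\cdot\xi'}dxdx'$. The Fourier transform of $\Wig^\hb[\gamma]$ in $q$, at frequency $k$, is $\hat\gamma(\frac p\hb+\frac k2,\frac p\hb-\frac k2)$. Conjugation by $\CU^\hb(t)$ multiplies this by $e^{-itp\cdot k}$, which proves the second identity. For the third, taking the commutator multiplies the kernel in \eqref{eq:Wigner} by
$$V\Big(q+\frac{\hb y}2\Big)-V\Big(q-\frac{\hb y}2\Big)=\hb y\cdot E^\hb[V](q,y),$$
and $\CF_{y\to p}$ turns $-iy$ into $\nabla_p$.
\end{proof}

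\subsection{Weak limits of Wigner transforms}

\begin{lemma}[Bounds and density of a weak limit]\label{lem:limit}
Let $\hb_j\to0$ in $(0,1]$, $\gamma_j\ge0$ and $\Wig^{\hb_j}[\gamma_j]\rightharpoonup f$ in $L^2(\R^6)$. Suppose that
$$\|\gamma_j\|_{\FL_{\hb_j}^1}+\|\jb{\hb_j\nabla}^\sigma\gamma_j\jb{\hb_j\nabla}^\sigma\|_{\FL^r_{\hb_j}}\le L.$$
Then the following hold.
\begin{enumerate}
\item[$(i)$] $f\ge0$ and $\|f\|_{L^1}+\|\jb{p}^{2\sigma}f\|_{L^r}\ls L$.
\item[$(ii)$] If also $\|\jb{x}^\sigma\gamma_j\jb{x}^\sigma\|_{\FL^r_{\hb_j}}\le L$, then $\|\jb{q}^{2\sigma}f\|_{L^r}\ls L$.
\item[$(iii)$] $\rho_{\gamma_j}^{\hb_j}\rightharpoonup\rho_f$ in $L^2(\R^3)$ and in $L^r(\R^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(Step 1. Husimi transform)}
Let $G^\hb(x)=(\pi\hb)^{-3/2}e^{-|x|^2/\hb}$ and $\varphi_{q,p}(x)=G^\hb(x-q)^{1/2}e^{ip\cdot x/\hb}$. The Wigner transform of $|\varphi_{q,p}\rangle\langle\varphi_{q,p}|$ is $(2\pi\hb)^3G^\hb\otimes G^\hb$ centered at $(q,p)$. Polarizing the isometry in Lemma \ref{lem:Wigner}, we find that for $0\le\gamma\in\FS^1$,
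\begin{equation}\label{eq:Husimi}
\Hus^\hb[\gamma](q,p):=\langle\varphi_{q,p}|\gamma\varphi_{q,p}\rangle=\big((G^\hb\otimes G^\hb)*\Wig^\hb[\gamma]\big)(q,p).
\end{equation}
This function is non-negative. Plancherel's theorem gives, for $\psi\in L^2$,
\begin{equation}\label{eq:marginal}
\int|\langle\varphi_{q,p}|\psi\rangle|^2dp=(2\pi\hb)^3(G^\hb*|\psi|^2)(q),\qquad\text{hence}\qquad\int\Hus^\hb[\gamma]\,dp=G^\hb*\rho^\hb_\gamma.
\end{equation}

We claim that
\begin{equation}\label{eq:BL}
\begin{aligned}
\|\jb{q}^{2\sigma}\Hus^\hb[\gamma]\|_{L^r}&\ls\|\jb{x}^\sigma\gamma\jb{x}^\sigma\|_{\FL_\hb^r},\\
\|\jb{p}^{2\sigma}\Hus^\hb[\gamma]\|_{L^r}&\ls\|\jb{\hb\nabla}^\sigma\gamma\jb{\hb\nabla}^\sigma\|_{\FL_\hb^r}.
\end{aligned}
\end{equation}
Write $\jb{x}^\sigma\gamma\jb{x}^\sigma=\sum_n\lambda_n|e_n\rangle\langle e_n|$ with $\lambda_n\ge0$ and $\{e_n\}$ orthonormal. Then
$$\jb{q}^{2\sigma}\Hus^\hb[\gamma]=\sum_n\lambda_nk_n,\qquad k_n(q,p):=\jb{q}^{2\sigma}\big|\big\langle\varphi_{q,p}\big|\jb{x}^{-\sigma}e_n\big\rangle\big|^2.$$
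Since $\jb{x-y}^{\pm2\sigma}\ls\jb{x}^{\pm2\sigma}\jb{y}^{2\sigma}$ and $\hb\le1$, we have $G^\hb*\jb{\cdot}^{\pm2\sigma}\ls\jb{\cdot}^{\pm2\sigma}$. Thus Bessel's inequality and \eqref{eq:marginal} give, respectively,
\begin{gather*}
\sum_nk_n\le\jb{q}^{2\sigma}\big(G^\hb*\jb{\cdot}^{-2\sigma}\big)(q)\ls1,\\
\iint k_n\,dqdp=(2\pi\hb)^3\int\big(G^\hb*\jb{\cdot}^{2\sigma}\big)\jb{x}^{-2\sigma}|e_n|^2dx\ls\hb^3.
\end{gather*}
By the first bound and H\"older's inequality, $(\sum\lambda_nk_n)^r\ls\sum\lambda_n^rk_n$. Integrating with the second bound proves the first line of \eqref{eq:BL}. The second line follows from the first by the unitary Fourier transform with kernel $(2\pi\hb)^{-3/2}e^{-ix\cdot\xi/\hb}$. Indeed, it sends $\jb{\hb\nabla}$ to $\jb{x}$, and $\varphi_{q,p}$ to $\varphi_{p,-q}$ up to a phase.

\smallskip
\noindent\textbf{(Step 2. Passage to the limit)}
Let $H_j=\Hus^{\hb_j}[\gamma_j]$ and $\rho_j=\rho^{\hb_j}_{\gamma_j}$. The Gaussians form an approximate identity, so $H_j\rightharpoonup f$ in $L^2$ by \eqref{eq:Husimi}. We have $H_j\ge0$, and $\|H_j\|_{L^1}\le L$ by \eqref{eq:marginal}. These properties and the bounds \eqref{eq:BL} pass to the weak limit, which proves $(i)$ and $(ii)$.

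Being bounded in $L^r$, the sequence $\jb{p}^{2\sigma}H_j$ converges weakly to $\jb{p}^{2\sigma}f$ in $L^r$. For $\phi\in C_c^\infty(\R^3)$, the function $\phi(q)\jb{p}^{-2\sigma}$ lies in $L^{r'}(\R^6)$ because $2\sigma r'>3$. Testing against it and using \eqref{eq:marginal}, we obtain
$$\int(G^{\hb_j}*\phi)\rho_j\,dq=\iint\phi H_j\,dqdp\longrightarrow\int\phi\rho_f\,dq.$$
Now $G^{\hb_j}*\phi\to\phi$ uniformly, and $\rho_j$ is bounded in $L^1\cap L^r$ by Lemma \ref{lem:density}. This proves $(iii)$.
\end{proof}

\section{Semi-classical limit of scattering states: Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Let $f^\hb(t)=\Wig^\hb[\gamma^\hb(t)]$. By Lemma \ref{lem:Wigner}, $g^\hb(t)=\Wig^\hb[\tilde\gamma^\hb(t)]$. Since $\CU(-s)\nabla_p=(\nabla_p-s\nabla_q)\,\CU(-s)$, the Wigner transform of \eqref{eq:Duhamel} reads
\begin{equation}\label{eq:Wignereq}
g^\hb(t)=g^\hb(0)+\int_0^t(\nabla_p-s\nabla_q)\cdot\CU(-s)\big\{\CE^\hb[\Phi^\hb]f^\hb\big\}(s)\,ds.
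\end{equation}
Formally, \eqref{eq:mild} is the case $\hb=0$ of this equation.

\subsection{Compactness up to infinite time: Proof of \texorpdfstring{$(i)$ and $(iii)$}{(i) and (iii)}}
The operator $\gamma^\hb(t)$ is unitarily equivalent to $\gamma_0^\hb$, whose norms in $\FL_\hb^1$ and $\FL_\hb^r$ are at most $\eta_0$. By H\"older's inequality,
$$\|g^\hb(t)\|_{L^2}=\|f^\hb(t)\|_{L^2}=\|\gamma_0^\hb\|_{\FL_\hb^2}\le\eta_0.$$
Hence the integrand in \eqref{eq:Wignereq} has $H^{-1}$-norm $\ls\eta_0\jb{s}\|\nabla\Phi^\hb(s)\|_{L^\infty}$, and \eqref{eq:decay} yields
\begin{equation}\label{eq:modulus}
\|g^\hb(t)-g^\hb(t')\|_{H^{-1}}\ls\eta_0^2\Big|\int_{t'}^t\frac{ds}{\jb{s}^a}\Big|.
\end{equation}
For each fixed $\hb$, Corollary \ref{cor:scattering} and the inclusion $\FS^1\subset\FS^2$ show that $g^\hb(t)\to g^\hb(\pm\infty)$ in $L^2$ as $t\to\pm\infty$. Therefore $g^\hb$ maps $\overline\R$ into $B_{\eta_0}$, and \eqref{eq:modulus} holds for all $t,t'\in\overline\R$.

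Given $\delta>0$, truncate the series defining $\mathbf d^w$ and approximate the remaining $\psi_n$ by $H^1$ functions. This gives
$$\mathbf d^w(g_1,g_2)\le\delta+C_\delta\|g_1-g_2\|_{H^{-1}}\qquad(g_1,g_2\in B_{\eta_0}).$$
Since $\jb{s}^{-a}$ is integrable, \eqref{eq:modulus} shows that $\{g^\hb\}$ is an equicontinuous family of maps between the compact metric spaces $\overline\R$ and $B_{\eta_0}$. The Arzel\`a--Ascoli theorem gives a subsequence and $g\in C(\overline\R;B_{\eta_0})$ satisfying \eqref{eq:uniform}. At $t=0$ we get $g(0)=f_0$, and at $t=\pm\infty$ we get $(iii)$.

Fix $t\in\R$. Then $g^{\hb_j}(t)\rightharpoonup g(t)$ and $f^{\hb_j}(t)\rightharpoonup f(t)$ in $L^2$. By \eqref{eq:weighted}, Lemma \ref{lem:limit} applies to $\gamma^{\hb_j}(t)$ with $L\sim\eta_0$. It gives $f(t)\ge0$, the first two bounds in \eqref{eq:fbounds}, and
\begin{equation}\label{eq:rholimit}
\rho^{\hb_j}_{\gamma^{\hb_j}}(t)\rightharpoonup\rho_{f(t)}\qquad\text{in }L^2\text{ and in }L^r.
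\end{equation}
The fourth bound follows from \eqref{eq:rholimit} and \eqref{eq:decay}. By \eqref{eq:A} and \eqref{eq:weighted}, we also have $\|\tilde\gamma^\hb(t)\|_{\FL^{r,\sigma}_\hb}\ls\eta_0$. Lemma \ref{lem:limit} $(ii)$, applied to $\tilde\gamma^{\hb_j}(t)$, gives $\|\jb{q}^{2\sigma}g(t)\|_{L^r}\ls\eta_0$, which is the third bound. Finally, $g(\pm\infty)\ge0$ by weak continuity.

\subsection{The limit equation: Proof of \texorpdfstring{$(ii)$}{(ii)}}
By weak lower semicontinuity, $g$ also satisfies \eqref{eq:modulus} on $\overline\R$. So $g\in C(\R;H^{-1})$ and
$$\|g(t)-f_\pm\|_{H^{-1}}\ls\eta_0^2\jb{t}^{1-a}\qquad\text{for }\pm t\ge0.$$
As $\CU(t)$ is a strongly continuous group on $H^{-1}$, we also have $f\in C(\R;H^{-1})$. It remains to derive \eqref{eq:mild}.

Fix $s\in\R$, and write $\Phi_j=\Phi^{\hb_j}(s)$ and $\Phi=w*\rho_{f(s)}$. We have $\nabla w\in L^{r'}+L^2$, and translations are continuous in both spaces. Thus \eqref{eq:rholimit} implies that
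$$\nabla\Phi_j(q_j)\to\nabla\Phi(q)\qquad\text{whenever }q_j\to q.$$
The functions $\nabla\Phi_j$ are uniformly bounded by \eqref{eq:decay}, so $E^{\hb_j}[\Phi_j](q,y)\to\nabla\Phi(q)$ pointwise and boundedly. Hence $\CE^{\hb_j}[\Phi_j]$ converges strongly on $L^2(\R^6)$ to multiplication by $\nabla\Phi$. Its components are self-adjoint and $f^{\hb_j}(s)\rightharpoonup f(s)$, so
$$\CE^{\hb_j}[\Phi_j]f^{\hb_j}(s)\rightharpoonup(\nabla\Phi)f(s)\qquad\text{in }L^2(\R^6).$$
These functions are bounded in $L^2$ by $C\eta_0^2\jb{s}^{-1-a}$. Their limit is weakly measurable in $s$ and obeys the same bound, so the integral in \eqref{eq:mild} exists in $H^{-1}$. We test \eqref{eq:Wignereq} against $\psi\in H^1(\R^6)$ and let $j\to\infty$. Dominated convergence in $s$ gives \eqref{eq:mild}, and the proof is complete.\qed

\end{document}
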